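\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\LL}{\mathcal L}
\newcommand{\JJ}{\mathcal J}
\newcommand{\XX}{\mathcal X}
\newcommand{\ex}{\mathsf E}
\newcommand{\dS}{\mathrm d_S}
\newcommand{\de}{\mathrm d^\varepsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\lfloor}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Volume preserving Brakke flow]{Existence of volume preserving Brakke flow\\ and the necessity of hidden boundaries}
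\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{volume preserving mean curvature flow, Brakke flow, Allen--Cahn equation}

\begin{document}

\begin{abstract}
We prove that in a flat torus of any dimension, every set of finite perimeter with bounded density ratios starts a global volume preserving mean curvature flow satisfying Brakke's inequality with no error term. On the reduced boundary the velocity is the mean curvature minus its average, with no multiplicity factor, and the multiplicity there is one whenever this average is nonzero. The flow is built from Takasao's phase field model. We assume neither convergence of the energies nor strong convergence of the Lagrange multipliers. We also construct an initial set from which no flow obeying the comparison principle moves as a multiplicity one boundary, even for a short time. Hence hidden boundaries cannot be removed from the existence theorem, and the customary energy convergence assumption is false in general.
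\end{abstract}
\maketitle

\section{Introduction}

Fix $d\ge2$, put $n=d-1$, and let $\Omega=\T^d$ be the flat unit torus. Open sets $U_t\subset\Omega$ with smooth boundaries $M_t$ evolve by volume preserving mean curvature flow when
\begin{equation}\label{vp}
v=h-\lambda\nu,\qquad \lambda(t)=\frac1{\Hn(M_t)}\int_{M_t}h\cdot\nu\,d\Hn ,
\end{equation}
where $v$ is the normal velocity, $h$ the mean curvature vector and $\nu$ the inner unit normal. The volume of $U_t$ is then constant, and every test function $\phi$ satisfies
\begin{equation}\label{smoothB}
\frac d{dt}\int_{M_t}\phi\,d\Hn=\int_{M_t}\partial_t\phi+(\nabla\phi-\phi h)\cdot v\,d\Hn .
\end{equation}
Brakke's weak formulation \cite{Br} asks for the inequality $\le$ in \eqref{smoothB} when $\phi\ge0$.

Smooth solutions of \eqref{vp} exist globally for convex data \cite{Ga,Hu87} and for data close to a sphere \cite{ES}. For general data, distributional solutions were obtained by Mugnai, Seis and Spadaro \cite{MSS}, Laux and Swartz \cite{LSw}, and Laux and Simon \cite{LSi}. These results assume that the time integrals of the approximate energies converge to that of the perimeter of the limit. Takasao avoided this assumption by working with varifolds, first for $d\le3$ \cite{T17} and then in all dimensions \cite{T}. The second paper treats the equation
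\begin{equation}\label{ac}
\eps\partial_t\varphi^\eps=\eps\Delta\varphi^\eps-\frac{W'(\varphi^\eps)}\eps+\lambda^\eps\sqrt{2W(\varphi^\eps)},\qquad
\lambda^\eps=\eps^{-\alpha}\int_\Omega k(\varphi_0^\eps)-k(\varphi^\eps)\,dx,
\end{equation}
with $W(s)=(1-s^2)^2/2$, $k(s)=s-s^3/3$ and $0<\alpha<1$. Its limit is an $L^2$-flow of integral varifolds in the sense of \cite{MR08}.

This limit falls short of \eqref{vp} and \eqref{smoothB} in two ways. First, its velocity on the reduced boundary is $h-\lambda\nu/\theta$, where $\theta$ is the multiplicity, so $\lambda$ is not identified as the average curvature. Such a factor is common in varifold limits of forced phase field equations; see \cite{MR11}. Second, Brakke's inequality is missing. Chiesa and Takasao \cite{CT} proved it up to an error $Cr^n(1+t_2-t_1)\|\phi\|_\infty$ for $\phi$ supported in a ball of radius $r$. They observed that passing to the limit in the exact inequality calls for strong convergence of $\lambda^\eps$ in $L^2$, which is not available. Poiatti \cite{Po} obtained a sharp global energy inequality and weak--strong uniqueness, again with the factor $1/\theta$. Without the volume constraint, Brakke flows coupled to moving sets are known to exist \cite{ST,DGS}. For the flat flow of \eqref{vp}, the corresponding question is recorded as open in \cite{AJJ}.

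\medskip

Our first main result (Theorem \ref{main1}) removes both defects. In every dimension, and for a class of data containing that of \cite{T}, there is a global flow which satisfies Brakke's inequality exactly and obeys \eqref{vp} as written on its reduced boundary.

One would like in addition that the varifold be the reduced boundary with multiplicity one, for then the flow would be a distributional solution. Our second main result (Theorem \ref{main2}) shows that this is impossible in general, even for a short time and even if one may choose among all solutions obeying the comparison principle.

We do not prove strong convergence of $\lambda^\eps$. Instead we show that any excess in Brakke's inequality is incompatible with integrality. At a typical point of such an excess, whether or not it is singular with respect to the flow, the support is extremely close to a translating quadric along suitable scales. The area is then determined so accurately by the quadric and one integer that there is no room for the excess. The same approximation, combined with a comparison principle, identifies the velocity.

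Several ideas come from earlier work. Second order approximation at points of higher multiplicity was developed for a single varifold by Sch\"atzle \cite{Sc} and Menne \cite{Me}. R\"oger and Tonegawa \cite{RT} removed the multiplicity factor in an elliptic phase field problem, and property (d) below is a parabolic counterpart of results in \cite{HT,RT}. Improvement of flatness by weighted monotonicity formulas is used at multiplicity one in \cite{KT,DPGS}. Planar tangent flows of unforced Brakke flows are studied in \cite{Wh,LW}. Our use of the distance function follows \cite{BSS}, and restarting a flow from its reduced boundary goes back to Ilmanen \cite{Il}.

\medskip

Section 2 contains the definitions and the main results. In Section 3 we derive a monotonicity formula and construct a preliminary class of flows. Section 4 studies their second order structure. The main theorems are proved in Section 5, and Section 6 contains a constancy lemma.

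\section{Preliminaries and main results}

\subsection{Notations and definitions}
We use \cite{Si} for geometric measure theory. Objects on $\Omega$ are extended periodically to $\R^d$, and $|U|$ is the Lebesgue measure of $U$. A Radon measure is \emph{integral} if it equals $\theta\Hn\res_M$ with $M$ countably $n$-rectifiable and $\theta$ a positive integer. We write $\nabla_M$ and $\dv_M$ for the tangential operators and $\perp$ for the normal projection. The generalized mean curvature $h$ is defined by $\int\dv_MY=-\int h\cdot Y$, and it is normal almost everywhere \cite[5.8]{Br}. We put $\Delta_Mf=\dv_M\nabla f+h\cdot\nabla f$.

Radon measures can be differentiated along the cylinders $Q_r(x,t)=B_r(x)\times(t-r^2,t+r^2)$, because these satisfy the Besicovitch covering theorem \cite{It}.

A lower semicontinuous function $w$ is \emph{supercaloric} if it is a viscosity supersolution of the heat equation. Equivalently, it satisfies the comparison principle with smooth subsolutions on closed cylinders. Suppose that $w\ge P$ and $\partial_tP-\Delta P\le-\gamma<0$ on such a cylinder $\overline{B_R(x_1)}\times[t_1-R^2,t_1]$. Comparison with $P+\frac{\gamma}{2d+1}(t-t_1+R^2-|x-x_1|^2)$ gives
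\begin{equation}\label{minp}
w(x_1,t_1)\ge P(x_1,t_1)+\gamma R^2/(2d+1).
\end{equation}

Consider Radon measures $\mu_t$ and sets $U_t$ for $t\ge0$, and a function $\lambda\in L^2_{loc}([0,\infty))$. Set $d\mu=d\mu_tdt$ and $\psi(\cdot,t)=\chi_{U_t}$, and let $\nu$ be the inner normal of the reduced boundary $\partial^*U_t$. Let $S$ be the support of $\mu$ in $\Omega\times(0,\infty)$, let $S_t$ be its slices, and put $\dS(x,t)=\dist(x,S_t)$. Let $G^+$ and $G^-$ be the open sets of points outside $S$ near which $\psi=1$ and $\psi=0$, respectively.

\begin{definition}\label{defB}
The triple $(\mu_t,U_t,\lambda)$ is a \emph{volume preserving Brakke flow} if the following hold.
\begin{enumerate}
\item[(a)] The map $t\mapsto\mu_t$ is bounded and right continuous, and $\mu_0=\|\nabla\chi_{U_0}\|$. For a.e.\ $t$, $\mu_t$ is integral and has a generalized mean curvature $h$, which is in $L^2(\mu)$ on bounded time intervals. The map $t\mapsto\psi(\cdot,t)\in L^1(\Omega)$ is continuous, and for every $t$ we have $|U_t|=|U_0|$ and $\|\nabla\chi_{U_t}\|\le\mu_t$.
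\item[(b)] Put $v=h-\lambda\nu$ on $\partial^*U_t$ and $v=h$ elsewhere. Then $\partial_t\psi+v\cdot\nabla\psi=0$ in distributions, and
\[
\lambda(t)=\frac1{\Hn(\partial^*U_t)}\int_{\partial^*U_t}h\cdot\nu\,d\Hn\qquad\text{for a.e. }t.
\]
\item[(c)] For all $0\le t_1<t_2$ and all nonnegative $\phi\in C^1(\Omega\times[t_1,t_2])$,
\[
\mu_t(\phi)\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\partial_t\phi+(\nabla\phi-\phi h)\cdot v\,d\mu_tdt .
\]
\item[(d)] For a.e.\ $t$ with $\lambda(t)\ne0$, we have $\theta=1$ a.e.\ on $\partial^*U_t$. At $\mu_t$-a.e.\ point outside $\partial^*U_t$, the Lebesgue density of $U_t$ is $0$ if $\lambda(t)>0$, and is $1$ if $\lambda(t)<0$.
\item[(e)] The function $\dS\mp\int_0^t\lambda$ is supercaloric in $G^\pm$.
\end{enumerate}
\end{definition}

Property (e) is the comparison principle for $v=h-\lambda\nu$, with $\lambda$ regarded as given. Smooth solutions satisfy it. We call $\mu_t-\|\nabla\chi_{U_t}\|$ the \emph{hidden boundary}.

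We also need a weaker notion which is stable under limits. Write $\nabla\chi_{U_t}=N\mu_t$, so that $N=\nu/\theta$ on $\partial^*U_t$ and $N=0$ elsewhere.

\begin{definition}\label{defR}
The triple is a \emph{relaxed flow} if it satisfies (a), (e), and the following two conditions. First, $\partial_t\psi=V\mu$ for some $V\in L^2_{loc}(\mu)$. Second, there is a nondecreasing right continuous function $\kappa$ with $\kappa(0)=0$ such that, with $v=h-\lambda N$,
\begin{equation}\label{relax}
e^{-\kappa(t)}\mu_t(\phi)\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}e^{-\kappa}\int\partial_t\phi+\nabla\phi\cdot v-\frac\phi2\big(|h|^2+|v|^2\big)\,d\mu_tdt
\end{equation}
for all $t_1,t_2,\phi$ as in (c).
\end{definition}

When (d) holds, the two definitions of $v$ agree. Since $|v-h|\le|\lambda|$, every volume preserving Brakke flow is a relaxed flow with $\kappa(t)=\int_0^t\lambda^2$.

\subsection{Assumptions for initial data}
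Throughout, $U_0\subset\Omega$ has finite perimeter and $0<|U_0|<1$. Where stated, we also assume the density bound used in \cite{T,CT}:
\begin{equation}\label{dens}
\sup_{x\in\Omega,\ 0<r<1}r^{-n}\,\Hn(\partial^*U_0\cap B_r(x))<\infty .
\end{equation}
The set need not be open, and nothing is required of its topological boundary.

\subsection{Main results}

\begin{theorem}\label{main1}
Let $d\ge2$.
\begin{enumerate}
\item If $U_0$ satisfies \eqref{dens}, there is a volume preserving Brakke flow with initial data $U_0$, defined for all $t\ge0$.
\item For arbitrary $U_0$ there is a triple satisfying (a), (b), (d) and (e), for which (c) holds whenever $(t_1,t_2]$ contains no exceptional time. The exceptional times have no accumulation point in $(0,\infty)$.
\item Every limit of \eqref{ac} given by \cite[Theorem 2.6]{T}, with $\mu_t$ made right continuous, has the properties in (2). It has finitely many exceptional times in each bounded interval.
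\end{enumerate}
\end{theorem}

\begin{remark}
The exceptional times are those at which $\mu_t\le\mu_{t-}$ fails. We do not know whether they occur; in (1) we remove them by restarting the flow. Taking $\phi=1$ in (c) and using (b) and (d) gives the sharp inequality $\mu_{t_2}(\Omega)+\int_{t_1}^{t_2}\!\int|v|^2d\mu\le\mu_{t_1}(\Omega)$. By the locality of mean curvature \cite{Me}, the restriction of $h$ to $\partial^*U_t$ depends only on $U_t$. Thus (b) is an equation for the sets alone.
\end{remark}

\begin{theorem}\label{main2}
For every $d\ge2$ there is an open set $U_0$ satisfying \eqref{dens} with the following property. For every relaxed flow with initial data $U_0$ and every $T>0$, we have $\mu_t\ne\|\nabla\chi_{U_t}\|$ for a set of times $t\in(0,T)$ of positive measure.
\end{theorem}

\begin{remark}
For $d=2$ this set satisfies the assumptions of \cite[Theorem 2.6]{T}. Hence the energy convergence assumption fails for it along every subsequence of the approximations used there. The theorem says nothing about distributional solutions which violate (e) or create new boundary. The set has infinitely many boundary components, and we do not decide whether hidden boundaries can be avoided for smooth data.
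\end{remark}

\section{Energy and pointwise estimates}

\subsection{Monotonicity formula}
Fix a relaxed flow. For $X=(y,s)$ and $t<s$, let $\rho_X(x,t)=(4\pi(s-t))^{-n/2}e^{-|x-y|^2/4(s-t)}$. Integrals containing $\rho_X$ are taken over $\R^d$. Put
\[
\LL f=\partial_tf+v\cdot\nabla f-\Delta_Mf=\partial_tf-\dv_M\nabla f+(v-h)\cdot\nabla f .
\]
The next lemma is a weighted version of Huisken's formula \cite{Hu90}.

\begin{lemma}\label{lem:mono}
Let $f\equiv1$, or let $f\in C^2$ have compact support in space and be nonnegative near $S$. Then for $0\le t_1<t_2<s$,
\begin{equation}\label{mono}
e^{-\kappa(t)}\int f\rho_X\,d\mu_t\Big|_{t=t_1}^{t_2}\le\int_{t_1}^{t_2}e^{-\kappa}\int\rho_X\,\LL f\,d\mu_tdt .
\end{equation}
\end{lemma}

\begin{proof}
Use $\phi=f\rho$ in \eqref{relax}, where $\rho=\rho_X$. Put $g=v-h$, which is normal, and $Z=\nabla^\perp\rho/\rho-h$. Add the first variation identity for the field $f\nabla\rho-\rho\nabla f$, and use $\partial_t\rho+\dv_M\nabla\rho+|\nabla^\perp\rho|^2/\rho=0$. The integrand becomes
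\[
\rho\,\LL f+f\rho\big(-|Z|^2+g\cdot Z-\tfrac12|g|^2\big)\le\rho\,\LL f .\qedhere
\]
\end{proof}

We record three consequences.

\smallskip
(M1) We have $\mu_t(B_r(x))\le Cr^n$ for $r\le1$, locally uniformly in $t>0$.

\smallskip
(M2) The Gaussian density $\Theta(X)=\lim_{t\uparrow s}\int\rho_X\,d\mu_t$ exists and is at most $e^{\kappa(s)}\int\rho_X(\cdot,0)\,d\mu_0$. So $\Theta$ is locally bounded for $s>0$, and it is bounded on $\Omega\times(0,T]$ if \eqref{dens} holds. For $t<s$,
\begin{equation}\label{mean}
e^{-\kappa(s-)}\Theta(X)f(X)\le e^{-\kappa(t)}\int f\rho_X\,d\mu_t+\int_t^se^{-\kappa}\int\rho_X(\LL f)^+\,d\mu .
\end{equation}

\smallskip
(M3) If $X=(y,s)\in S$, then
\begin{equation}\label{lower}
\int\rho_X\,d\mu_t\ge e^{\kappa(t)-\kappa(s)}\qquad\text{for }0\le t<s .
\end{equation}
Indeed, suppose first that $\mu_s$ has a tangent plane with integer multiplicity at $y$. Apply \eqref{mono} with $f=1$, pole $(y,s+\tau)$ and $t_2=s$, and let $\tau\downarrow0$. Such points are dense in $S$ and $\kappa$ is upper semicontinuous, so \eqref{lower} follows. In particular, every point of $S$ is a limit of points of $S$ at earlier times. Also, if $\mu_t$ vanishes near a compact set $K$, then $S$ misses $K\times(t,t+\delta]$ for small $\delta$.

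\subsection{Existence of relaxed flows}
We state what we use from \cite{T}. Let $U_0$ be smooth, or satisfy the assumptions of \cite[\S2.2]{T}, and prepare $\varphi^\eps_0$ as there. (The inclusion $U_0\subset\subset(0,1)^d$ assumed in that paper enters its existence proof only through $0<|U_0|<1$.) Put $c_W=4/3$ and
\[
\mu_t^\eps=\frac1{c_W}\Big(\frac{\eps|\nabla\varphi^\eps|^2}2+\frac{W(\varphi^\eps)}\eps\Big)dx,\qquad H^\eps=\Delta\varphi^\eps-\frac{W'(\varphi^\eps)}{\eps^2}.
\]
The following hold along a sequence $\eps\to0$.
\begin{enumerate}
\item[(T1)] We have $\mu_t^\eps\to\mu_t$ for every $t$, $\varphi^\eps\to2\psi-1$ a.e., and $\lambda^\eps\rightharpoonup\lambda$ in $L^2_{loc}$. Property (a) holds, except possibly for right continuity. As measures in space-time, with $v=h-\lambda N$,
\[
\eps|\nabla\varphi^\eps|^2\to c_W\mu,\qquad-\eps H^\eps\nabla\varphi^\eps\to c_Wh\mu,\qquad-\eps\partial_t\varphi^\eps\nabla\varphi^\eps\to c_Wv\mu .
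\]
See \cite[Theorems 2.6, 4.7, 4.9 and \S5]{T}.
\item[(T2)] The energy $E^\eps=c_W\mu^\eps_t(\Omega)+\eps^\alpha|\lambda^\eps|^2/2$ satisfies $-\frac d{dt}E^\eps=\int\eps(\partial_t\varphi^\eps)^2$ and $|\lambda^\eps|^2\le C(1-\frac d{dt}E^\eps)$. The constant depends only on $d$, a lower bound for $\min\{|U_0|,1-|U_0|\}$ and an upper bound for the perimeter. See \cite[proof of Lemma 3.6]{T}.
\item[(T3)] We have $|\varphi^\eps|<1$ and $|\lambda^\eps|\le2\eps^{-\alpha}$. The function $\de=\eps\operatorname{artanh}\varphi^\eps$ satisfies
\begin{equation}\label{deq}
|\nabla\de|\le1,\qquad\partial_t\de=\Delta\de+\frac{2\varphi^\eps}\eps\big(1-|\nabla\de|^2\big)+\lambda^\eps .
\end{equation}
See \cite[Propositions 3.1 and 3.3]{T}.
\item[(T4)] For $t_1<t_2\le T$ and $t_2<s$, we have $\int\rho_X\,d\mu^\eps_{t_2}\le C_T\int\rho_X\,d\mu^\eps_{t_1}$. See \cite[Proposition 3.9]{T}.
\end{enumerate}

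\begin{proposition}\label{prop:exist}
Every $U_0$ is the initial set of a relaxed flow for which $\mu_t(\Omega)$ is nonincreasing and
\begin{equation}\label{K}
\kappa(t_2)-\kappa(t_1)\le C_0\big(t_2-t_1+\mu_{t_1}(\Omega)-\mu_{t_2}(\Omega)\big)\qquad\text{for }0\le t_1<t_2 .
\end{equation}
Here $C_0$ depends on the same quantities as the constant in (T2). The limit in (T1), made right continuous, is such a flow.
\end{proposition}

\begin{proof}
\emph{Step 1: the inequality for the limit in (T1).} By (T2) and Helly's theorem, we may assume that $\kappa^\eps(t)=\int_0^t|\lambda^\eps|^2$ converges pointwise to some $\kappa$. We may also assume that $E^\eps(t)\to c_W\mu_t(\Omega)$ for $t=0$ and for a.e.\ $t$. As in \cite{CT}, we combine the identities
\begin{gather*}
\frac d{dt}\mu_t^\eps(\phi)=\mu_t^\eps(\partial_t\phi)-\frac1{c_W}\int\eps\partial_t\varphi^\eps\big(\phi H^\eps+\nabla\phi\cdot\nabla\varphi^\eps\big)\,dx,\\
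-\eps\partial_t\varphi^\eps H^\eps=-\frac\eps2\big((\partial_t\varphi^\eps)^2+(H^\eps)^2\big)+|\lambda^\eps|^2\frac{W(\varphi^\eps)}\eps .
\end{gather*}
The last term contributes at most $|\lambda^\eps|^2\mu_t^\eps(\phi)$, so it is absorbed after multiplication by $e^{-\kappa^\eps}$. Now (T1) and lower semicontinuity of the quadratic terms give \eqref{relax}.

By (T2), the monotonicity of $\mu_t(\Omega)$ and \eqref{K} hold for almost all times and for $t_1=0$. Replace $\mu_t$ and $\kappa$ by their right limits, which exist by \eqref{relax}. This changes nothing at $t=0$. Indeed, $\mu_{0+}\ge\|\nabla\chi_{U_0}\|$ by lower semicontinuity, and the total mass does not increase. Hence $\mu_{0+}=\mu_0$, and then $\kappa(0+)=0$ by \eqref{K}.

The Cauchy--Schwarz inequality applied to $\partial_tk(\varphi^\eps)=\sqrt{2W}\,\partial_t\varphi^\eps$ gives $\partial_t\psi=V\mu$. We have the bounds
\begin{equation}\label{Vb}
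\int V^2\,d\mu\le2\mu_0(\Omega),\qquad\int_0^T\lambda^2\,dt\le\kappa(T).
\end{equation}

\emph{Step 2: property (e).} We show that $\dS$ is the lower half-relaxed limit
\[
\underline{\mathrm d}(X)=\liminf_{Y\to X,\ \eps\to0}|\de(Y)| .
\]
If $\underline{\mathrm d}(X)>0$, the energy density is exponentially small near $X$, so $X\notin S$. Since $\underline{\mathrm d}$ is $1$-Lipschitz in space, $\underline{\mathrm d}\le\dS$.

Suppose next that $|\de|\le\eps$ at points $(x_\eps,t_\eps)\to X=(y,s)$. Then $\mu^\eps_{t_\eps}(B_\eps(x_\eps))\ge c\eps^n$. By (T4), $\int\rho_X\,d\mu_t\ge c'>0$ for a.e.\ $t<s$, so $X\in S$. Consequently $\pm\de>\eps$ on each compact subset of $G^\pm$ when $\eps$ is small.

Let $\overline{B_R(y)}\times[t_1,t_2]\subset G^+$ and $t_1<s<t_2$. Consider
\[
P=(1-\delta)\gamma(t)\Big(R-\sqrt{|x-y|^2+\delta^2}\Big),
\]
where $\gamma$ is smooth, $0\le\gamma\le1$, $\gamma(t_1)=0$, and $\gamma=1$ near $s$. We have $P<\de$ on the parabolic boundary. At a first interior contact, \eqref{deq} would give
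\[
\partial_tP-\Delta P\ge2\delta\eps^{-1}\tanh1-2\eps^{-\alpha},
\]
which is impossible for small $\eps$. Hence $\underline{\mathrm d}(y,s)\ge R$. The same argument applies in $G^-$, so $\underline{\mathrm d}=\dS$.

By \eqref{deq}, $\pm(\de-\int_0^t\lambda^\eps)$ is supercaloric where $\pm\de>0$. Moreover $\int_0^t\lambda^\eps\to\int_0^t\lambda$ locally uniformly. Supercaloricity is preserved by lower half-relaxed limits, and (e) follows.

\emph{Step 3: general data.} Take smooth sets $U_0^j\to U_0$ with converging perimeters, and let $(\mu^j_t,U^j_t,\lambda^j)$ be the flows just constructed. By \eqref{K}, \eqref{Vb} and \eqref{relax} with $\phi=1$, the functions $\kappa^j$ and the $L^2$ norms of $\lambda^j,h^j,v^j,V^j$ are bounded on bounded time intervals. For nonnegative $\phi\in C^2(\Omega)$, the function $e^{-\kappa^j}\mu_t^j(\phi)-C_\phi t$ is nonincreasing. So along a subsequence, $\kappa^j(t)\to\kappa(t)$ and $\mu^j_t\to\mu_t$ for all $t$. We may also assume $\lambda^j\rightharpoonup\lambda$, and $\psi^j\to\psi$ in $C([0,T];L^1)$ for every $T$.

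For a.e.\ $t$, Fatou's lemma and Allard's compactness theorem \cite{Al} show that $\mu_t$ is integral. Any subsequence along which $\int|h^j|^2d\mu^j_t$ is bounded converges to $\mu_t$ as varifolds. The times at which this integral exceeds $L$ have measure at most $C_T/L$ in $(0,T)$. Therefore $h^j\mu^j\to h\mu$, and
\[
v^j\mu^j=h^j\mu^j-\lambda^j\nabla\psi^j\to v\mu .
\]
Thus \eqref{relax}, \eqref{K} and \eqref{Vb} pass to the limit. We take right limits as in Step 1. Finally, \eqref{lower} shows that $S^j\to S$ in the sense of Kuratowski. So $\dS$ is the lower half-relaxed limit of $\mathrm d_{S^j}$, and (e) passes to the limit too.
\end{proof}

\section{Second order structure of $\mu_t$}

Throughout this section we fix a relaxed flow.

\subsection{The defect and tangent flows}
Define a distribution on $\Omega\times(0,\infty)$ by
\[
D(\phi)=-\int\partial_t\phi+(\nabla\phi-\phi h)\cdot v\,d\mu .
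\]
By \eqref{relax}, the corresponding distribution for $e^{-\kappa}\mu$ is a nonpositive Radon measure. The product rule for functions of bounded variation shows that $D$ is a signed Radon measure supported on $S$. It also shows that the left limits $\mu_{t-}$ exist and that
\begin{equation}\label{Did}
\mu_t(\phi)\Big|_{t=t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\partial_t\phi+(\nabla\phi-\phi h)\cdot v\,d\mu+\int_{\Omega\times(t_1,t_2]}\phi\,dD .
\end{equation}
Let $\JJ$ be the countable set of times at which $\kappa$ or $\mu_t$ jumps, and write $[\kappa](t)=\kappa(t)-\kappa(t-)$. Then
\begin{equation}\label{Dle}
D\le\mu_t\,d\kappa(t)\ \text{ on }\{t\notin\JJ\},\qquad D\res_{\Omega\times\{t\}}=\mu_t-\mu_{t-},\qquad\mu_t\le e^{[\kappa](t)}\mu_{t-}.
\end{equation}
Our aim is to prove $D\le0$.

Put $\mathfrak m=|D|+(1+|h|^2+|v|^2)\mu$. For every $t_0>0$ and $\mu_{t_0-}$-a.e.\ $x_0$, the point $X_0=(x_0,t_0)$ has the following two properties.
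\begin{enumerate}
\item[(F1)] $r^{-n}\mathfrak m(Q_r(X_0)\cap\{t\ne t_0\})\to0$ as $r\to0$.
\item[(F2)] $x_0\in\spt\mu_{t_0-}$, and $\Theta(\cdot,t_0)$ is approximately continuous at $x_0$ with respect to $\mu_{t_0-}$.
\end{enumerate}
For (F1), note that $\mathfrak m(\Omega\times\{0<|t-t_0|<\delta\})\to0$ as $\delta\to0$. The upper density theorem then gives (F1) for $\Hn$-a.e.\ $x_0$, and $\mu_{t_0-}\le C\Hn$ by (M1).

\emph{Rescaling by $r$} at $X_0$ means passing to the variables $((x-x_0)/r,(t-t_0)/r^2)$. The measures $\mu_t$ and $D$ are then divided by $r^n$, and $h,v,V,\lambda$ are multiplied by $r$. We keep the same letters for rescaled objects.

\begin{lemma}\label{lem:tan}
Let $X_0$ satisfy (F1) and (F2). Then $q=\Theta(X_0)$ is a positive integer. Every sequence $r\to0$ has a subsequence along which the rescaled measures satisfy
\begin{equation}\label{tan}
\mu_t\to q\,\Hn\res_P
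\end{equation}
for some hyperplane $P$ through $0$, uniformly for bounded $t<0$. If $t_0\notin\JJ$, this holds uniformly for all bounded $t$, and the rescaled supports accumulate only on $P\times\R$.

Furthermore, if $(e^{[\kappa](t_0)}-1)\sup\Theta(\cdot,t_0)<1$, then $\mu_{t_0}\le\mu_{t_0-}$.
\end{lemma}

\begin{proof}
By (M1), (F1) and \eqref{Did}, along a subsequence the rescaled $\mu_t$ converge to one measure $\mu^-$ for $t<0$ and to one measure $\mu^+$ for $t\ge0$. The convergence is uniform for bounded $t$. These are blow-ups of $\mu_{t_0-}$ and $\mu_{t_0}$. By (F1) and Allard's theorem, they are weights of stationary integral varifolds.

All Gaussian ratios of $\mu^-$ centred at $0$ equal $q$, and $q>0$ by \eqref{lower}. By (F2), each $y\in\spt\mu^-$ is a limit of points $y_r$ with $\Theta(y_r,0)\to q$. By \eqref{mean}, all Gaussian ratios of $\mu^-$ centred at $y$ are then at least $q$. These ratios are nondecreasing in the radius and tend to $q$ at infinity, so they are constant. Thus $\mu^-$ is a cone about every point of its support. It is therefore a hyperplane of integer multiplicity $q$.

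If $t_0\notin\JJ$ then $\mu^+=\mu^-$, and the assertion about supports follows from \eqref{lower}. In general, write $\mu_{t_0}=f\mu_{t_0-}$ with $f\le e^{[\kappa](t_0)}$. At a Lebesgue point of $f$ we get $\mu^+=f(x_0)\mu^-$, so $f(x_0)q$ is an integer. Under the last hypothesis this integer is less than $q+1$. Hence $f(x_0)\le1$.
\end{proof}

\subsection{Decay of the height}
Let $D_*$ be the positive part of $D$, restricted to $\{t\notin\JJ\}$. Put
\[
\mathfrak n=\mu+D_*,\qquad b(r)=\big(r^{-n}\mathfrak n(Q_r(X_0))\big)^{1/2}.
\]
By \eqref{Dle}, $\mathfrak n$-a.e.\ point $X_0$ has $t_0\notin\JJ$ and satisfies (F1) and (F2). At such a point $b(r)\to0$, and $b(r)\ge cr$ by Lemma \ref{lem:tan}. Call it \emph{good} if there are vectors $h_0,v_0$ such that
\begin{equation}\label{good}
r^{-n}\int_{Q_r(X_0)}|h-h_0|^2+|v-v_0|^2\,d\mu=o(b(r)^2),\qquad\int_{t_0-r^2}^{t_0+r^2}\lambda^2\,dt=O(b(r)^2).
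\end{equation}
Then $\mathfrak n$-a.e.\ point is good. At $\mu$-a.e.\ point, take the Lebesgue values of $h$ and $v$. At almost every point for the part of $\mathfrak n$ singular to $\mu$, the integral of $|h|^2+|v|^2+\lambda^2$ over $Q_r$ against $\mu$ is $o(\mathfrak n(Q_r))$, so we take $h_0=v_0=0$. In both cases the bound for $\lambda$ uses that $\mu_t(B_r(x_0))\ge cr^n$ for $|t-t_0|<r^2$.

Fix a good point and move it to the origin. A \emph{quadric} is a function
\begin{equation}\label{quad}
s(x,t)=e\cdot\tilde x+\tfrac12\tilde x\cdot A\tilde x,\qquad\tilde x=x-tv_0,
\end{equation}
where $|e|=1$, $A$ is symmetric, $Ae=0$ and $\tr A=-h_0\cdot e$. Define
\[
\ex(r)=\inf_s\ \max\Big\{r^{-1}\sup_{S\cap Q_r}|s|,\ (r|A|)^{3/2}\Big\}.
\]
Lemma \ref{lem:tan} gives $\ex(r)\to0$.

We now rescale by $r$, so that $s,A,h_0,v_0$ stand for $s/r,rA,rh_0,rv_0$. With $b=b(r)$, \eqref{good} becomes
\begin{equation}\label{good2}
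\int_{Q_1}|h-h_0|^2+|v-v_0|^2\,d\mu=o(b^2),\qquad|h_0|+|v_0|+\|\lambda\|_{L^2(-1,1)}\le Cb .
\end{equation}
Let $a=|A|$ be small. On $Q_1$ we have $|\nabla s|^2=1+O(a^2)$. Since $Ae=0$,
\[
|\dv_M\nabla s-\tr A|\le a|\nabla_M(e\cdot x)|^2\le2a|\nabla_Ms|^2+Ca^3 .
\]
It follows that $\partial_ts+v\cdot\nabla s=(v-v_0)\cdot\nabla s$, and
\begin{align}
|\Delta_Ms|&\le C\big(|h-h_0|+a|h_0|+a|\nabla_Ms|^2+a^3\big),\label{lap}\\
|\LL s|&\le C\big(|h_0|+|v_0|+|\lambda|+a|\nabla_Ms|^2+a^3\big).\label{Ls}
\end{align}
Suppose that, for a small $\beta$,
\begin{equation}\label{beta}
|s|\le\beta\ \text{ on }S\cap Q_1,\qquad a^{3/2}\le\beta .
\end{equation}
Testing the first variation with $\varphi^2s\nabla s$, for a cutoff $\varphi$, and using \eqref{lap}, we get
\begin{equation}\label{cacc}
\int_{B_R}|\nabla_Ms|^2\,d\mu_t\le C_R\,\beta\Big(\beta+a|h_0|+\int_{B_1}|h-h_0|\,d\mu_t\Big)
\end{equation}
for $R<1$ and a.e.\ $t\in(-1,1)$.

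\begin{lemma}\label{lem:decay}
There is $\vartheta=\vartheta(n)\in(0,1/8)$ such that, at a good point, for every $\delta>0$ and all sufficiently small $r$,
\[
\ex(\vartheta r)\le\vartheta^{5/4}\max\{\ex(r),\delta b(r)\}.
\]
\end{lemma}

\begin{proof}
Take any sequence $r\to0$, put $\beta=2\max\{\ex(r),\delta b(r)\}$, and choose quadrics satisfying \eqref{beta} after rescaling. It suffices to find a subsequence along which
\begin{equation}\label{goal}
\ex(\vartheta r)\le\big(C(n)\vartheta^2+\vartheta^{3/2}+o(1)\big)\beta ,
\end{equation}
for then we fix $\vartheta$ with $2(C(n)\vartheta^2+\vartheta^{3/2})<\vartheta^{5/4}$.

We may assume that \eqref{tan} holds. Then $e$ converges, along a subsequence, to a normal of $P$. The rescaled $\kappa$, normalized to vanish at $t=0$, tends to $0$ uniformly. Put $z=s/\beta$. By \eqref{good2}, \eqref{lap} and \eqref{cacc}, for $R<1$ and any interval $I\subset(-1,1)$,
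\begin{equation}\label{zb}
\int_I\int_{B_R}|\nabla_Mz|^2\,d\mu\le C_R|I|+o(1),\qquad\int_{-1}^1\int_{B_R}|\Delta_Mz|+|\partial_tz+v\cdot\nabla z|\,d\mu\to0 .
\end{equation}

\emph{Step 1: the mean height is static and harmonic.} Apply \eqref{Did} to $\varphi z$ and $\varphi z^2$, with $\varphi\in C_c^2(B_1)$. We have $|z|\le1$ on $S\cap Q_1$ and $|D|(Q_1)\to0$. Together with \eqref{good2} and \eqref{zb}, this shows that the right sides tend to $0$. Hence, along a subsequence and uniformly in $|t|<1$,
\[
z\mu_t\to qu\,\Hn\res_P,\qquad z^2\mu_t\to qu_2\,\Hn\res_P\qquad\text{in }B_1 .
\]
Here $u$ and $u_2$ do not depend on $t$, and $u^2\le u_2\le1$. Now pass to the limit in $\int z\Delta_M\varphi\,d\mu=\int\varphi\Delta_Mz\,d\mu$. The tangent planes converge to $P$ in mean by \eqref{cacc}, and $h\to0$ in $L^2$. So $u$ is harmonic on $P\cap B_1$.

\emph{Step 2: the sheets coincide, that is, $u_2=u^2$.} Let $\varphi,\zeta$ be cutoffs in $B_1$ with values in $[0,1]$ and with $\varphi=1$ near $\spt\zeta$. For $x_1\in\spt\zeta\cap S_0$, put $w=z-z(x_1,0)$ and $f=\varphi(5-w^2)$. Then $f\ge0$ near $S$, and
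\[
|\LL f|\le F:=C\big(1+|\lambda|+|\nabla_Mz|^2+|\LL z|\big)\chi_{\spt\varphi}.
\]
The function $F$ does not depend on $x_1$. By \eqref{zb}, $\int_{-\tau}^0\int F\,d\mu\le C\tau+o(1)$. With $\rho=\rho_{(x_1,0)}$, inequality \eqref{mean} gives
\[
\int\varphi w^2\rho\,d\mu_{-\tau}\le5\Big(\int\varphi\rho\,d\mu_{-\tau}-\Theta(x_1,0)\Big)+2\int_{-\tau}^0\int\rho F\,d\mu+o(1).
\]
Integrate this against $\zeta(x_1)\,d\mu_0(x_1)$. The first term on the right contributes at most $o(1)$, by \eqref{tan} and (F2). For the second, (M1) gives $\int\rho\,\zeta(x_1)\,d\mu_0(x_1)\le C$. In the limit we obtain
\[
\int_P\int_P\zeta(x_1)\varphi(x)\big(u_2(x)-2u(x)u(x_1)+u_2(x_1)\big)\rho_{(x_1,0)}(x,-\tau)\,dx\,dx_1\le C\tau .
\]
The bracket is at least $u_2(x_1)-u(x_1)^2\ge0$. Letting $\tau\to0$ proves the claim.

\emph{Step 3: uniform convergence.} Extend $u$ constantly in the direction normal to $P$, and put $w=z-u$. Let $\varphi$ be a cutoff in $B_{3/4}$ equal to $1$ on $B_{1/2}$, and put $f=\varphi^2w^2$. By Step 2, $\int f\,d\mu_t\to0$ uniformly in $t$. By \eqref{Ls}, on $S\cap Q_{3/4}$,
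\[
|\LL w|\le C\big(1+|\lambda|/\beta+a\beta|\nabla_Mw|^2\big),
\]
and therefore
\[
\LL f\le-\varphi^2|\nabla_Mw|^2+C\varphi^2|\LL w|+C(1+|\lambda|)\le C(1+|\lambda|/\beta).
\]
Apply \eqref{mean} at $X\in S\cap Q_{1/2}$ over a time interval of length $\tau$. By \eqref{lower}, (M1) and \eqref{good2},
\[
w(X)^2\le C_\tau\,o(1)+C(\tau+\sqrt\tau).
\]
Hence $z-u\to0$ uniformly on $S\cap Q_{1/2}$. In particular $u(0)=0$.

\emph{Step 4: the new quadric.} Let $\ell\cdot x+\frac12x\cdot Bx$ be the second order Taylor polynomial of $u$ at $0$. Then $|\ell|+|B|\le C(n)$ and $\tr B=0$, and both $\ell$ and $B$ annihilate the normal of $P$. Put
\[
e'=\frac{e-\beta\ell}{|e-\beta\ell|}=e-\beta\ell+o(\beta).
\]
The matrix $A-\beta B$ satisfies the constraints in \eqref{quad} relative to $e'$ up to errors $o(\beta)$. So there is a quadric $s'$ with data $e'$ and $A'=A-\beta B+o(\beta)$. By Step 3, $|s'|\le(C(n)\vartheta^3+o(1))\beta$ on $S\cap Q_\vartheta$. Also
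\[
(\vartheta|A'|)^{3/2}\le\vartheta^{3/2}(\beta^{2/3}+C\beta)^{3/2}=(\vartheta^{3/2}+o(1))\beta .
\]
This proves \eqref{goal}.
\end{proof}

\begin{corollary}\label{cor:scales}
At a good point there is a sequence $r\to0$ along which
\[
\ex(r)=o(b(r))\qquad\text{and}\qquad b(r)\le Cb(\vartheta r).
\]
\end{corollary}

\begin{proof}
Write $b_j=b(\vartheta^j)$ and $\ex_j=\ex(\vartheta^j)$. Since $b_j\ge c\vartheta^j$, we have $\vartheta^{-9j/8}b_j\to\infty$. So there are infinitely many $j$ such that $b_i\le\vartheta^{9(i-j)/8}b_j$ for all $i\le j$. For these $j$, Lemma \ref{lem:decay} gives, with $i_0$ depending on $\delta$,
\[
\ex_{j-1}\le\vartheta^{5(j-1-i_0)/4}\ex_{i_0}+\delta\max_{i_0\le i<j}\vartheta^{5(j-1-i)/4}b_i\le(o(1)+C\delta)b_j .
\]
Moreover $b_{j-1}\le Cb_j$ and $b_j\le\vartheta^{-n/2}b_{j-1}$. Take $r=\vartheta^{j-1}$.
\end{proof}

\subsection{Vanishing of the positive defect}

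\begin{proposition}\label{prop:defect}
We have $D_*=0$.
\end{proposition}

\begin{proof}
Suppose not. By differentiation of measures there is a good point at which $\mathfrak n(Q_r)\le CD_*(Q_r)$ and $D^-(Q_r)=o(\mathfrak n(Q_r))$, where $D^-$ is the negative part of $D$. Rescale along the sequence of Corollary \ref{cor:scales}, and assume \eqref{tan}. Then
\begin{equation}\label{contra}
D_*(Q_\vartheta)\ge cb^2,\qquad D^-(Q_1)=o(b^2),
\end{equation}
and there are quadrics satisfying \eqref{beta} with $\beta=o(b)$.

Put $\xi=\nabla s/|\nabla s|$. Let $\omega$ be a unit normal of the tangent plane of $\mu_t$ with $\omega\cdot\xi\ge0$, and put $\eta=\omega-(\omega\cdot\xi)\xi$. Then $|\eta|=|\nabla_Ms|/|\nabla s|$ and $|\dv\xi|\le|h_0|+Ca^3\le Cb$. Set
\[
\epsilon(t)=\int_{B_{3/4}}|\eta|^2+|\eta|\big(|h|+|\dv\xi|\big)\,d\mu_t .
\]
By \eqref{cacc} and \eqref{good2},
\begin{equation}\label{tilt}
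\int_{-1}^1\int_{B_{3/4}}|\eta|^2\,d\mu=o(b^2),\qquad\int_{-1}^1\epsilon(t)\,dt=o(b^2).
\end{equation}

\emph{Step 1: projection along $\xi$.} Write $\tilde x=x'+x_de$ with $x'\in e^\perp\simeq\R^n$, and define
\[
\pi=\exp(-x_dA)\,x',\qquad J=\exp(-x_d\tr A)\,|\nabla s| .
\]
Direct computation shows that $\partial_\xi\pi=0$, that $J$ is the Jacobian of $\pi$, and that $\dv(J\xi)=0$. The Jacobian of $\pi$ on the tangent plane of $\mu_t$ is $J\,\omega\cdot\xi$, and $0\le1-\omega\cdot\xi\le|\eta|^2$.

Below, integrals against $\mu_t$ are over $B_{3/4}$. The integrands have compact support in $S_t\cap B_{3/4}$, because $S_t\cap B_1$ is close to $P$. For a.e.\ $t$, the area formula gives an integer valued function $m_t$ on $B^n_{1/2}$ such that
\begin{equation}\label{area}
\Big|\int(F\circ\pi)J\,d\mu_t-\int Fm_t\,dy\Big|\le C\|F\|_\infty\epsilon(t)\qquad\text{for }F\in C_c(B^n_{1/2}).
\end{equation}

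\emph{Step 2: $m_t$ is almost constant.} Given $Z\in C_c^\infty(B^n_{1/2};\R^n)$, define $Y\perp\xi$ by $\nabla\pi\,Y=J\,Z\circ\pi$. Then $\|Y\|_{C^1}\le C\|Z\|_{C^1}$. On each level set $\Sigma$ of $s$, the map $\pi$ is a diffeomorphism with Jacobian $J$. Piola's identity therefore gives $\dv_\Sigma Y=J(\dv Z)\circ\pi$. Since $\omega=\xi+\eta+O(|\eta|^2)$,
\[
\dv_MY-\dv_\Sigma Y=-\xi\cdot\partial_\eta Y-\eta\cdot\partial_\xi Y+O(|\eta|^2)\|Z\|_{C^1}.
\]
By $Y\perp\xi$ and the symmetry of the second fundamental form of $\Sigma$, we have $\xi\cdot\partial_\eta Y=-\eta\cdot\partial_Y\xi$. So the linear terms equal $-\eta\cdot[\xi,Y]$. Furthermore,
\[
\nabla\pi\,[\xi,Y]=\partial_\xi(J\,Z\circ\pi)=-(\dv\xi)\,\nabla\pi\,Y .
\]
The kernel of $\nabla\pi$ is spanned by $\xi$, and $\eta\perp\xi$. Hence the linear terms equal $(\dv\xi)\,\eta\cdot Y$. Since $h$ is normal, $|h\cdot Y|\le|h||\eta||Y|$. The first variation identity for $Y$ and \eqref{area} now give
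\[
\Big|\int m_t\dv Z\,dy\Big|\le C\epsilon(t)\|Z\|_{C^1}.
\]

Fix $\zeta\in C_c^\infty(B^n_{1/2})$ with $\zeta\ge0$ and $\zeta=1$ on $B^n_{1/4}$. Put $\phi_0=J\,\zeta\circ\pi$, multiplied by a cutoff in $x_d$ which equals $1$ near $S\cap Q_1$. By Lemma \ref{lem:const} and \eqref{area}, there is an integer $m_0(t)$ with
\[
\Big|\mu_t(\phi_0)-m_0(t)\int\zeta\Big|\le C\epsilon(t).
\]
On the other hand, $\mu_t(\phi_0)\to q\int\zeta$ uniformly in $t$. So either $m_0(t)=q$ or $\epsilon(t)\ge c$. In both cases
\begin{equation}\label{mass}
\Big|\mu_t(\phi_0)-q\int\zeta\Big|\le C\epsilon(t).
\end{equation}

\emph{Step 3: conclusion.} Take $\gamma\in C_c^\infty(-1,1)$ with $\gamma\ge0$ and $\gamma=1$ on $[-1/2,1/2]$, and put $\phi=\gamma\phi_0$. We have $\partial_t\phi_0=-v_0\cdot\nabla\phi_0$. Using the first variation identity for $\phi_0v_0$ and the normality of $v$, we obtain
\[
D(\phi)=-\int\gamma'(t)\,\mu_t(\phi_0)\,dt-\int\gamma\,(\nabla^\perp\phi_0-\phi_0h)\cdot(v-v_0)\,d\mu .
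\]
The first term is $o(b^2)$ by \eqref{mass} and \eqref{tilt}, since $\int\gamma'=0$. On $S$ we have $\partial_\xi\phi_0=-(\dv\xi)\phi_0$, so $|\nabla^\perp\phi_0|\le C(|\dv\xi|+|\eta|)$. Thus the second term is $O(b)\,o(b)$ by \eqref{good2} and \eqref{tilt}. Therefore $D(\phi)=o(b^2)$. But $\phi\ge1/2$ on $S\cap Q_\vartheta$, so \eqref{contra} gives $D(\phi)\ge cb^2/2-o(b^2)$. This is a contradiction.
\end{proof}

\subsection{The motion law}

\begin{proposition}\label{prop:law}
Every relaxed flow satisfies (b) and (d).
\end{proposition}

The transport equation in (b) is also available from \cite{MR08,Ta}. We include it because it costs only a few lines here.

\begin{proof}
At $\mu$-a.e.\ point $X_0$ we have $b(r)\le Cr$. We may assume that $X_0$ is good, that it is a Lebesgue point of $h,v,N,V$, and that $t_0$ is a Lebesgue point of $\lambda$. Rescale along the sequence of Corollary \ref{cor:scales}. We get quadrics satisfying \eqref{beta} with $\beta=o(r)$, and so $a^2=o(r)$. Along a subsequence, \eqref{tan} holds and $e\to\bar e\perp P$. Below, values at $X_0$ and $t_0$ are those of the unscaled flow.

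The function $\psi$ is locally constant outside $S$. Hence it takes a constant value $\psi^\pm\in\{0,1\}$ on $Q_{3/4}\cap\{\pm s>\beta\}$, and we may assume that this value does not depend on $r$. The remaining part of $Q_{3/4}$ has volume $o(r)$. Test $\nabla\psi=N\mu$ and $r^{-1}\partial_t\psi=r^{-1}V\mu$ with a fixed function and pass to the limit. This gives
\begin{equation}\label{NV}
qN(X_0)=(\psi^+-\psi^-)\bar e,\qquad qV(X_0)=-(\psi^+-\psi^-)\,v(X_0)\cdot\bar e .
\end{equation}
Therefore $V=-v\cdot N$, which is the transport equation.

Put $\sigma^\pm=2\psi^\pm-1$. We claim that
\begin{equation}\label{oneside}
\pm(v-h)(X_0)\cdot\bar e+\sigma^\pm\lambda(t_0)\le0 .
\end{equation}
By symmetry it suffices to treat the upper sign. Let $x_1=e/4$ and $\mathcal C=\overline{B_{1/8}(x_1)}\times[-1/64,0]$. On $\mathcal C$ we have $\dS\ge s-o(r)$, because $s$ has Lipschitz constant $1+O(a^2)$. Since the origin lies in $S$, we also have $\dS(x_1,0)\le1/4=s(x_1,0)$. By (e), the function $w=\dS-\sigma^+\int_0^t\lambda$ is supercaloric near $\mathcal C$. Put $P_1=s-\sigma^+r\lambda(t_0)t$. Then $w\ge P_1-o(r)$ on $\mathcal C$ and $w(x_1,0)\le P_1(x_1,0)$. Moreover
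\[
\partial_tP_1-\Delta P_1=-r\big((v-h)(X_0)\cdot\bar e+\sigma^+\lambda(t_0)\big)+o(r).
\]
If the bracket were positive, this would contradict \eqref{minp}. So \eqref{oneside} holds.

Suppose $N(X_0)\ne0$. By \eqref{NV} we may take $\psi^+=1$ and $\psi^-=0$, and then $\bar e=\nu$ and $q=\theta$. The two inequalities \eqref{oneside} give $(v-h)\cdot\nu=-\lambda$. By definition, $(v-h)\cdot\nu=-\lambda/\theta$. Hence $\lambda=0$ or $\theta=1$, and in both cases $v=h-\lambda\nu$.

Suppose $N(X_0)=0$. Then $v=h$ and $\psi^+=\psi^-$, and \eqref{oneside} reads $\sigma^+\lambda(t_0)\le0$. At $\Hn$-a.e.\ point outside $\partial^*U_{t_0}$ the Lebesgue density of $U_{t_0}$ exists, and here it must equal $\psi^+$. This proves (d).

Finally, the transport equation and $|U_t|=|U_0|$ give $\int_{\partial^*U_t}v\cdot\nu\,d\Hn=0$ for a.e.\ $t$. This is the formula for $\lambda$.
\end{proof}

\section{Proofs of main theorems}

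\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{main1}]
Take any relaxed flow. It satisfies (a), (b), (d) and (e) by Proposition \ref{prop:law}. Call $t>0$ exceptional if $\mu_t\le\mu_{t-}$ fails. By \eqref{Did}, \eqref{Dle} and Proposition \ref{prop:defect}, (c) holds whenever $(t_1,t_2]$ contains no exceptional time. The case $t_1=0$ follows from right continuity. By Lemma \ref{lem:tan}, an exceptional time satisfies
\begin{equation}\label{big}
[\kappa](t)\ge\log\big(1+1/\sup\Theta(\cdot,t)\big).
\end{equation}
By (M2), exceptional times are locally finite in $(0,\infty)$. Under \eqref{dens} they are locally finite in $[0,\infty)$. Together with Proposition \ref{prop:exist}, this proves (2) and (3).

To prove (1), start with a flow from Proposition \ref{prop:exist}. If it has an exceptional time, let $t_1>0$ be the first one. Replace the flow for $t\ge t_1$ by a flow from Proposition \ref{prop:exist} with initial set $U_{t_1}$, and continue $\kappa$ without a jump. Lower semicontinuity gives $\|\nabla\chi_{U_{t_1}}\|\le\mu_{t_1-}$. So the new flow satisfies \eqref{relax} and \eqref{K}, with the same $C_0$, and $t_1$ is no longer exceptional. By (M3), the slices $S_t$ for $t\le t_1$ are unchanged. Thus (e) holds up to time $t_1$ and after time $t_1$, and lower semicontinuity of $\dS$ joins the two comparison statements. The new flow is therefore relaxed. We repeat the procedure.

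By \eqref{K}, \eqref{dens} and (M2), all flows so obtained share one bound for $\Theta$ on $\Omega\times(0,T]$. By \eqref{big} and \eqref{K}, the mass of the old flow drops by at least some $c_T>0$ at each restart time in $(0,T]$. The new mass is the perimeter of $U_{t_1}$, which is at most the old mass after the drop. So only finitely many restarts occur before time $T$. The resulting flow has no exceptional times.
\end{proof}

\subsection{Necessity of hidden boundaries}
We build a set containing infinitely many thin rings, which reach their critical moments at times accumulating at $0$. A ring closes up if all earlier rings have survived, and it survives if an earlier ring has disappeared. If hidden boundaries are forbidden, a closed ring must disappear. These rules are inconsistent, as in Yablo's paradox \cite{Ya}.

\begin{proof}[Proof of Theorem \ref{main2}]
We describe a subset of $\T^2$. For $d\ge3$, take its product with $\T^{d-2}$ and read cylinders for circles.

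\emph{Step 1: the initial set.} Let $\ell_1$ be small, and put
\[
\ell_{k+1}=\ell_k^2,\qquad T_k=6\ell_k^2,\qquad I_k=[T_{k+1},T_k].
\]
We use circles centred at $p^-=(\frac12,\frac12)$ or $p^+=(\frac34,\frac12)$. A circle has sign $\sigma_i=+1$ if the set lies on its inner side, and $\sigma_i=-1$ otherwise. Given $\lambda$, its radius solves
\begin{equation}\label{ode}
\dot R_i=-1/R_i+\sigma_i\lambda
\end{equation}
until it vanishes, and is $0$ afterwards. There are two large circles about $p^-$, with initial radii $3/8$ and $1/8$ and signs $+$ and $-$. For each $k\ge1$ there are six circles of generation $k$:
\[
\begin{array}{c|cccccc}
\text{centre}&p^+&p^+&p^-&p^-&p^-&p^-\\
\text{sign}&+&-&-&+&-&+\\
\text{initial radius}&\sqrt2\,\ell_k&2\ell_k&\sqrt6\,\ell_k&\sqrt8\,\ell_k&\sqrt{10}\,\ell_k&\text{chosen below}
\end{array}
\]
Let $\tau_k^1,\dots,\tau_k^4$ be the times at which the first four vanish. The last two have radii $R_k'$ and $R_k''$ and bound the \emph{$k$-th ring}. Put $w_k=R_k''-R_k'$ and $a_k=\pi(R_k''^{\,2}-R_k'^{\,2})$. While both radii are positive,
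\begin{equation}\label{ring}
\dot w_k=\frac{w_k}{R_k'R_k''}+2\lambda,\qquad\dot a_k=2\pi\lambda(R_k'+R_k'').
\end{equation}
Let $\XX(t)$ be the sum of the signs of the circles with $R_i(t)>0$. For $t>0$ this is a finite sum.

Given $\lambda\in L^\infty(0,T_1)$ with $|\lambda|\le4$, determine $R_k''$ by the condition $w_k(\frac52\ell_k^2)=0$. Then $\tau_k^m=(m+O(\ell_k))\ell_k^2$, and the circles of the ring vanish at times $(5+O(\ell_k))\ell_k^2$. On $I_k$, until a circle of the ring vanishes,
\begin{equation}\label{chi}
\XX=-1\ \text{on }(\tau_k^1,\tau_k^2),\qquad\XX=1\ \text{on }(\tau_k^3,\tau_k^4),\qquad\XX=0\ \text{elsewhere}.
\end{equation}
We always have $|\XX|\le1$ and $\sum R_i\ge1/4$. The radii and the vanishing times depend continuously on $\int_0^t\lambda$ in the uniform norm. So $\lambda\mapsto\XX/\sum R_i$ is a weak-$*$ continuous map of $\{|\lambda|\le4\}$ into itself. By the Schauder--Tychonoff theorem it has a fixed point $\bar\lambda$. We mark the corresponding quantities with a bar.

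The sum $\sum\sigma_i\bar R_i^2$ is constant. By \eqref{ring} and \eqref{chi}, we have $\bar w_k\ge0$, $\bar w_k=0$ on $[\bar\tau_k^2,\bar\tau_k^3]$, and
\begin{equation}\label{ref}
\bar w_k(0)\ge c\ell_k^2,\qquad0\le\bar a_k\le C\ell_k^3,\qquad\bar a_k\ge c\ell_k^3\ \text{ on }[4.2\,\ell_k^2,\,4.8\,\ell_k^2].
\end{equation}
Let $U_0$ be the open set bounded by the circles of radii $\bar R_i(0)$. It satisfies \eqref{dens} because the $\ell_k$ are lacunary.

\emph{Step 2: barriers.} Consider any relaxed flow. Let $R'<R''<1/2$ solve \eqref{ode} on $[t_1,t_2]$, with signs $-\sigma$ and $\sigma$. Let $O_t$ be the open annulus with these radii about a fixed centre, or the disc if $R'(t)=0$. We claim that if $\mu_t(O_t)=0$ and $2\psi-1=\sigma$ on $O_t$ at time $t_1$, then the same holds throughout $[t_1,t_2]$.

Suppose first that $R'$ is positive on the whole interval, or identically zero. Let $K_t\subset O_t$ be the compact region obtained by moving the boundary circles inwards by $\delta$ at time $t_1$ and adding an inward speed $\delta$ to \eqref{ode}. Let $s$ be the signed distance to $\partial K_t$, positive inside. Near $\partial K_t$, the function $s-\sigma\int_0^t\lambda$ is a strict classical subsolution of the heat equation.

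By (M3), $K_t$ lies in $G^\sigma$ for $t$ slightly larger than $t_1$. Suppose that it first meets $S_t$ at time $t_0$, at a point $x_0$. By (M3) again, the interior of $K_{t_0}$ misses $S_{t_0}$. So $x_0\in\partial K_{t_0}$, and $\dS\ge s$ for $t_1<t\le t_0$. Equality holds at time $t_0$ on the inner normal from $x_0$. This contradicts (e) and \eqref{minp}. Letting $\delta\to0$ proves the claim in this case.

If $R'$ vanishes at some time $t'$, then $\mu_{t'-}$ vanishes on the punctured disc. By (M1) and \eqref{Dle}, $\mu_{t'}$ vanishes on the whole disc. We continue with the disc.

\emph{Step 3: flows without hidden boundary.} Suppose now that a relaxed flow from $U_0$ has $\mu_t=\|\nabla\chi_{U_t}\|$ for a.e.\ $t\in(0,T)$. Let $R_i$ solve \eqref{ode} with the multiplier $\lambda$ of this flow and with $R_i(0)=\bar R_i(0)$. From now on all generation indices are large.

Since $\int_0^t|\lambda|=o(\sqrt t)$, we have $\tau_k^m=(m+o(1))\ell_k^2$, and the circles of the $k$-th ring vanish at times $(5+o(1))\ell_k^2$. So \eqref{chi} remains true. By \eqref{ring} and \eqref{ref}, $w_k>0$ on $[0,T_{k+1}]$. For small times, no two circles meet except those of a ring.

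Apply Step 2 to the annuli between consecutive concentric circles, other than the annulus between the two large circles. Apply it also to thin auxiliary annuli adjacent to the large circles and to the outermost circle about $p^+$. The rest of the torus has positive distance from $\partial U_0$ and is covered by (M3). Let $t_k$ be the first time at which $R_k'=R_k''>0$, with $t_k=\infty$ if there is none. We conclude that for $t\in I_k$ with $t\le t_k$, the set $U_t$ is bounded by the circles. For $t>t_k$ the same is true, except that the $k$-th ring is replaced by a subset of it. The area $A(t)$ of this subset satisfies $0\le A\le a_k^+$.

Before $t_k$, conservation of area gives $\lambda=\XX/\sum R_i$. By \eqref{ring} and \eqref{chi}, either $t_k=\infty$ or $\tau_k^1<t_k\le\tau_k^2$.

In the second case, $\XX\le0$ on an interval $[t_k,t_k+\delta]$. Let $L$ be the sum of the radii other than $R_k'$ and $R_k''$. Conservation of area gives
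\[
\dot A=2\pi\XX-2\pi\lambda L\le-2\pi\lambda L .
\]
So $\dot a_k\le-g\dot A$, where $g=(R_k'+R_k'')/L$ is positive and absolutely continuous. Integrating by parts, we find $A(t)\le a_k^+(t)\le\int_{t_k}^tA|\dot g|$. By Gronwall's inequality, $A=0$ on this interval.

As there is no hidden boundary, for a.e.\ such $t$ the measure $\mu_t$ vanishes between the two circles adjacent to the ring. By Step 2, the ring never reappears. Thus for $t\in I_k$,
\begin{equation}\label{areaid}
\pi\sum\sigma_iR_i^2-a_k\chi_{\{t>t_k\}}=\pi\sum\sigma_i\bar R_i^2 .
\end{equation}
Differentiating, we see that $|\lambda|\le4$ for small times.

\emph{Step 4: comparison with the barred evolution.} Put
\[
y(t)=\int_0^t(\lambda-\bar\lambda),\qquad N_k=\int_0^{T_{k+1}}|y|,\qquad Y_k(t)=\sup_{[T_{k+1},t]}|y|,
\]
and $\alpha_i=\sigma_i(R_i^2-\bar R_i^2)/2$. While $R_i$ and $\bar R_i$ are both positive,
\[
\dot\alpha_i=\dot y\,\bar R_i+\lambda(R_i-\bar R_i),\qquad|R_i-\bar R_i|\le2|\alpha_i|/\bar R_i,\qquad|\dot{\bar R}_i|\le C/\bar R_i .
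\]
The integral of $1/\bar R_i$ over the life of the circle is bounded. Integration by parts and Gronwall's inequality give
\[
|\alpha_i-y\bar R_i|\le C\int_0^t|y|/\bar R_i .
\]
Once one of the two radii has vanished, $|\alpha_i|$ decreases. Circles of generation $j<k$ have $\bar R_i\ge c\ell_j$ on $[0,T_k]$. Circles of generation $k$ have $\bar R_i\ge c\ell_k$ on $[0,T_{k+1}]$, and the integral of $1/\bar R_i$ over their life is at most $C\ell_k$. Generations $j>k$ contribute nothing on $I_k$. Summing, we obtain
\[
\sum_i|\alpha_i-y\bar R_i|\le C\big(N_k/\ell_k+\ell_kY_k(t)\big)\qquad\text{on }I_k .
\]
The same bound holds for $|a_k-\bar a_k|$. So \eqref{areaid} yields
\begin{equation}\label{key}
\Big|2\pi y\sum\bar R_i-\bar a_k\chi_{\{t>t_k\}}\Big|\le C\big(N_k/\ell_k+\ell_kY_k(t)\big)\qquad\text{on }I_k .
\end{equation}
In particular, for $t\in I_k$ with $t\le t_k$,
\begin{equation}\label{key2}
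|y(t)|\le CN_k/\ell_k,\qquad\int_{T_{k+1}}^t|y|\le C\ell_kN_k .
\end{equation}

\emph{Step 5: the contradiction.} Suppose that $t_k=\infty$ for all large $k$. Then $N_{k-1}\le(1+C\ell_k)N_k$ by \eqref{key2}. Since $N_k\to0$ and $\sum\ell_k<\infty$, the function $y$ vanishes near $t=0$. So $w_k=\bar w_k$ for large $k$, and $t_k<\infty$, which is a contradiction.

Hence there are arbitrarily large indices $i<j$ such that $t_i$ and $t_j$ are finite and $t_k=\infty$ for $i<k<j$. As $|y|\le8t$, we have $N_j\le C\ell_j^8$. By \eqref{key} and \eqref{ref}, $Y_j\le C\ell_j^3$, and the right side of \eqref{key} is at most $C\ell_j^4$ on $I_j$. Using \eqref{ref} again,
\[
\int_0^{T_j}y^+\ge c\ell_j^5,\qquad\int_0^{T_j}y^-\le C\ell_j^6 .
\]
Put $N_*=N_{j-1}>0$. By \eqref{key2}, $N_k\le2N_*$ for $i\le k<j$, and therefore
\begin{equation}\label{last}
\int_0^{t_i}y^+\ge N_*/2,\qquad\int_0^{t_i}y^-\le C\ell_iN_*,\qquad|y(t_i)|\le CN_*/\ell_i .
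\end{equation}
For either circle of the $i$-th ring, put $f=\sigma(R-\bar R)$. Then $\dot f=f/(R\bar R)+\dot y$ and $f(0)=0$. On $[0,t_i]$ the product $R\bar R$ is comparable to $\ell_i^2$. Solving this linear equation gives
\[
f(t_i)=y(t_i)+\int_0^{t_i}K(t)y(t)\,dt,\qquad c\ell_i^{-2}\le K\le C\ell_i^{-2}.
\]
By \eqref{last}, $f(t_i)\ge\ell_i^{-2}N_*(c/2-C\ell_i)>0$. The two functions $f$ add up to $w_i-\bar w_i$. Hence $w_i(t_i)>\bar w_i(t_i)\ge0$, contrary to the definition of $t_i$.
\end{proof}

\section{Appendix}

The following is a quantitative constancy lemma for integer valued functions. The use of a weak $L^1$ estimate for this purpose goes back to Allard \cite{Al86}.

\begin{lemma}\label{lem:const}
Let $B=B^n_{1/2}$, and let $m\in L^1(B)$ be integer valued. Suppose that
\[
\Big|\int m\dv Z\Big|\le\epsilon\|Z\|_{C^1}\qquad\text{for all }Z\in C_c^\infty(B;\R^n).
\]
Then there is an integer $m_0$ such that $|\int(m-m_0)\zeta|\le C_\zeta\,\epsilon$ for every $\zeta\in C_c^\infty(B)$. The constant $C_\zeta$ depends only on $n$ and $\zeta$.
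\end{lemma}

\begin{proof}
Fix $\zeta_0\in C_c^\infty(B)$ with $\int\zeta_0=1$, and put $c=\int m\zeta_0$ and $u=m-c$. We can write $\zeta-\zeta_0\int\zeta=\dv Z$ with $Z\in C_c^\infty(B;\R^n)$. Here $\|Z\|_{C^1}\le C\|\zeta\|_{C^2}$ for all $\zeta$ supported in a fixed compact set. Thus
\begin{equation}\label{weak}
\Big|\int u\zeta\Big|\le C\epsilon\|\zeta\|_{C^2}.
\end{equation}
It remains to show that $\dist(c,\mathbb Z)\le C\epsilon$.

By the Hahn--Banach theorem, $\nabla u=\dv F+f$ for a matrix valued measure $F$ and a vector valued measure $f$, each of total variation at most $C\epsilon$. Let $\varphi\in C_c^\infty(B)$ equal $1$ on $B^n_{1/4}$, and let $\Phi$ be the fundamental solution of the Laplacian. Then
\[
\varphi u=\nabla\Phi*\dv(\varphi F)+\nabla\Phi*(\varphi f-F\nabla\varphi)+\nabla\Phi*(u\nabla\varphi).
\]
We estimate the three terms on $B^n_{1/8}$, first for mollifications of $u,F,f$. The first has weak $L^1$ norm at most $C\epsilon$ by the Calder\'on--Zygmund theorem. The second has $L^1$ norm at most $C\epsilon$. The third is bounded pointwise by $C\epsilon$, by \eqref{weak}. Removing the mollification, we find that $u$ has weak $L^1$ norm at most $C\epsilon$ on $B^n_{1/8}$. Since $|u|\ge\dist(c,\mathbb Z)$ everywhere, the claim follows.
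\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Al} W. K. Allard, On the first variation of a varifold, Ann. of Math. 95 (1972).
\bibitem{Al86} W. K. Allard, An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled, Proc. Sympos. Pure Math. 44 (1986).
\bibitem{AJJ} V. Arya, S. Jeon, V. Julin, Eventual regularity of the volume-preserving mean curvature flow in three and two dimensions, arXiv:2603.24091.
\bibitem{BSS} G. Barles, H. M. Soner, P. E. Souganidis, Front propagation and phase field theory, SIAM J. Control Optim. 31 (1993).
\bibitem{Br} K. A. Brakke, The motion of a surface by its mean curvature, Princeton University Press, 1978.
\bibitem{CT} A. Chiesa, K. Takasao, Brakke inequality and the existence of Brakke-flow for volume preserving mean curvature flow, arXiv:2505.23222.
\bibitem{DGS} D. De Gennaro, S. Stuvard, The Brakke-BV structure of flat flows, arXiv:2610.15511.
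\bibitem{DPGS} G. De Philippis, C. Gasparetto, F. Schulze, A short proof of Allard's and Brakke's regularity theorems, Int. Math. Res. Not. (2024).
\bibitem{ES} J. Escher, G. Simonett, The volume preserving mean curvature flow near spheres, Proc. Amer. Math. Soc. 126 (1998).
\bibitem{Ga} M. Gage, On an area-preserving evolution equation for plane curves, Contemp. Math. 51 (1986).
\bibitem{Hu87} G. Huisken, The volume preserving mean curvature flow, J. Reine Angew. Math. 382 (1987).
\bibitem{Hu90} G. Huisken, Asymptotic behavior for singularities of the mean curvature flow, J. Differential Geom. 31 (1990).
\bibitem{HT} J. E. Hutchinson, Y. Tonegawa, Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory, Calc. Var. 10 (2000).
\bibitem{Il} T. Ilmanen, Elliptic regularization and partial regularity for motion by mean curvature, Mem. Amer. Math. Soc. 108 (1994).
\bibitem{It} T. Itoh, The Besicovitch covering theorem for parabolic balls in Euclidean space, Hiroshima Math. J. 48 (2018).
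\bibitem{KT} K. Kasai, Y. Tonegawa, A general regularity theory for weak mean curvature flow, Calc. Var. 50 (2014).
\bibitem{LSi} T. Laux, T. M. Simon, Convergence of the Allen--Cahn equation to multiphase mean curvature flow, Comm. Pure Appl. Math. 71 (2018).
\bibitem{LSw} T. Laux, D. Swartz, Convergence of thresholding schemes incorporating bulk effects, Interfaces Free Bound. 19 (2017).
\bibitem{LW} Y. T. Liu, M. Workman, Parabolic rectifiability of the Brakke flow, arXiv:2606.22441.
\bibitem{Me} U. Menne, Second order rectifiability of integral varifolds of locally bounded first variation, J. Geom. Anal. 23 (2013).
\bibitem{MR08} L. Mugnai, M. R\"oger, The Allen--Cahn action functional in higher dimensions, Interfaces Free Bound. 10 (2008).
\bibitem{MR11} L. Mugnai, M. R\"oger, Convergence of perturbed Allen--Cahn equations to forced mean curvature flow, Indiana Univ. Math. J. 60 (2011).
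\bibitem{MSS} L. Mugnai, C. Seis, E. Spadaro, Global solutions to the volume-preserving mean-curvature flow, Calc. Var. 55 (2016).
\bibitem{Po} A. Poiatti, Varifold solutions to volume-preserving mean curvature flow: existence and weak-strong uniqueness, arXiv:2507.08783.
\bibitem{RT} M. R\"oger, Y. Tonegawa, Convergence of phase-field approximations to the Gibbs--Thomson law, Calc. Var. 32 (2008).
\bibitem{Sc} R. Sch\"atzle, Quadratic tilt-excess decay and strong maximum principle for varifolds, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 3 (2004).
\bibitem{Si} L. Simon, Lectures on geometric measure theory, Australian National University, 1983.
\bibitem{ST} S. Stuvard, Y. Tonegawa, On the existence of canonical multi-phase Brakke flows, Adv. Calc. Var. 17 (2024).
\bibitem{T17} K. Takasao, Existence of weak solution for volume preserving mean curvature flow via phase field method, Indiana Univ. Math. J. 66 (2017).
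\bibitem{T} K. Takasao, The existence of a weak solution to volume preserving mean curvature flow in higher dimensions, Arch. Ration. Mech. Anal. 247 (2023). Statement numbers refer to arXiv:2201.10850.
\bibitem{Ta} K. Tashiro, A note on generalized BV mean curvature flow with a critical forcing term, arXiv:2608.05760.
\bibitem{Wh} B. White, Stratification of minimal surfaces, mean curvature flows, and harmonic maps, J. Reine Angew. Math. 488 (1997).
\bibitem{Ya} S. Yablo, Paradox without self-reference, Analysis 53 (1993).
\end{thebibliography}

\end{document}
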